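\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\F}{\mathscr{F}_{2}}

\title[The variational characterization of flat three-manifolds]{A short proof of the variational characterization\\ of flat three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Catino, Mastrolia and Monticelli showed that a complete three-manifold with non-negative scalar curvature is flat if it is critical for the $\sigma_{2}$-curvature functional. We give a shorter proof, in which one integration by parts, based on the contracted Bianchi identity, replaces their maximum principle argument.
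\end{abstract}

\maketitle

\begin{center}
{\bf AMS subject classification: 53C24, 53C25}
\end{center}

\section{Introduction}

Let $(M^{3},g)$ be a smooth connected Riemannian three-manifold without boundary, with Ricci tensor $Ric$ and scalar curvature $R$. We denote the Schouten tensor and its trace by
$$
A \,=\, Ric-\frac14 R\,g\,, \qquad \sigma \,=\, \tr A \,=\, \frac14 R\,.
$$
The Weyl tensor vanishes in this dimension, so that, in an orthonormal frame,
\begin{equation}\label{eq-rm}
R_{ikjl} \,=\, A_{ij}g_{kl}+A_{kl}g_{ij}-A_{il}g_{kj}-A_{kj}g_{il}\,.
\end{equation}
Every quadratic curvature functional on $M^{3}$ is therefore a linear combination of
$$
\rho \,=\, \int |Ric|^{2}\,dV \qquad\hbox{and}\qquad \mathcal{S} \,=\, \int R^{2}\,dV\,.
$$
The study of such functionals goes back to Berger~\cite{berger} (see also~\cite[Chapter 4]{besse}). We call a metric \emph{critical} if the first variation vanishes in every compactly supported direction, with no volume constraint. Complete critical metrics with $R\geq 0$ were shown to be flat for $\rho$ by Anderson~\cite{anderson}, and scalar flat for $\mathcal{S}$ by Catino~\cite{catino}. The sign assumption has since been removed from both results~\cite{cmm2,cmm3}.

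This note concerns the functional
$$
\F \,=\, \int \sigma_{2}(A)\,dV\,, \qquad \sigma_{2}(A) \,=\, \frac12\big(\sigma^{2}-|A|^{2}\big)\,,
$$
which Gursky and Viaclovsky~\cite{gv} used to characterize compact space forms. Our purpose is to give a simpler proof of the following theorem of Catino, Mastrolia and Monticelli~\cite{cmm1}.

\begin{teo}\label{t-main}
If $(M^{3},g)$ is complete, critical for $\F$ and has $R\geq 0$, then it is flat.
\end{teo}

Here the sign assumption is needed: the complete metric $dx^{2}+dy^{2}+(1+x^{2}+y^{2})^{2}dz^{2}$ on $\mathbb{R}^{3}$, found in~\cite{gv}, is critical and has $R<0$.

The proof in~\cite{cmm1} derives a degenerate elliptic inequality for $R$ and applies a localized maximum principle to it. That step needs non-negative sectional curvature, the Hessian comparison theorem, a cut-off function with controlled second derivatives, and Calabi's trick at the cut locus. We need none of these. The coefficient matrix of the inequality is a multiple of the Einstein tensor, which is divergence free. We can thus integrate by parts against a Lipschitz function, and finish with Bishop's volume bound, for compact and non-compact manifolds at once. Working with $A$ instead of the trace-less Ricci tensor also shortens the algebra, which now follows from the single relation $|A|=\tr A$.

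The differential inequality itself (Corollary~\ref{c-div}) is that of~\cite{cmm1}, put in divergence form, and the gradient and cubic estimates behind it correspond to~\cite[Lemmas 4.1 and 4.2]{gv}. All three are proved below. The use of a divergence-free tensor to produce a self-adjoint operator is due to Cheng and Yau~\cite{cy}. The final step is an instance of the classical test function method (see~\cite{mp}), which was applied to critical metrics of $\mathcal{S}$ in~\cite{cmm2}. Apart from standard tensor calculus, the only results we quote are the first variation formulas for $\rho$ and $\mathcal{S}$ and Bishop's inequality.

\section{The Euler-Lagrange equation for $\F$}

We write $\Delta=\tr\nabla^{2}$ and $(A^{2})_{ij}=A_{ik}A_{kj}$. With this sign convention, the classical formulas for the gradients of $\rho$ and $\mathcal{S}$ (see~\cite[Proposition 4.66]{besse}) are
\begin{align*}
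(\nabla\rho)_{ij} \,&=\, -\Delta R_{ij}+\nabla^{2}_{ij}R-\frac12(\Delta R)g_{ij}-2R_{ikjl}R_{kl}+\frac12|Ric|^{2}g_{ij}\,,\\
(\nabla\mathcal{S})_{ij} \,&=\, 2\nabla^{2}_{ij}R-2(\Delta R)g_{ij}-2R\,R_{ij}+\frac12R^{2}g_{ij}\,.
\end{align*}

\begin{prop}\label{p-euler}
If $(M^{3},g)$ is critical for $\F$, then $|A|^{2}=\sigma^{2}$ and
\begin{equation}\label{eq-el}
\Delta A-\nabla^{2}\sigma \,=\, 4A^{2}-\sigma A-\sigma^{2}g\,.
\end{equation}
\end{prop}

\begin{proof}
Since $Ric=A+\sigma g$ and $R=4\sigma$, we have $|Ric|^{2}-\frac38R^{2}=|A|^{2}-\sigma^{2}$, that is, $-2\F=\rho-\frac38\mathcal{S}$. Moreover, by~\eqref{eq-rm},
$$
R_{ikjl}R_{kl} \,=\, 2\sigma A_{ij}-2(A^{2})_{ij}+\big(|A|^{2}+\sigma^{2}\big)g_{ij}\,.
$$
Substituting in the formulas above, we find
$$
0 \,=\, \nabla\rho-\frac38\nabla\mathcal{S} \,=\, -\Delta A+\nabla^{2}\sigma+4A^{2}-\sigma A+\frac12\big(\sigma^{2}-3|A|^{2}\big)g\,.
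$$
The trace of this equation is $\frac12(\sigma^{2}-|A|^{2})=0$, and~\eqref{eq-el} follows.
\end{proof}

\section{Proof of Theorem~\ref{t-main}}

From now on $g$ is critical for $\F$ and $R\geq0$, so that $|A|=\sigma$. Let
$$
T \,=\, \frac12R\,g-Ric \,=\, \sigma g-A
$$
be the Einstein tensor. By the contracted Bianchi identity, $\dive T=0$.

\begin{lemma}\label{l-alg}
We have $Ric\geq0$, $\ 0\leq T\leq 2\sigma g$ and $\tr A^{3}\geq\frac59\sigma^{3}$.
\end{lemma}

\begin{proof}
From $|A|=\sigma$ we get $-\sigma g\leq A\leq\sigma g$, which gives the bounds on $Ric$ and $T$. As $\sigma_{2}(A)=0$, the characteristic equation of $A$ is $\lambda^{3}-\sigma\lambda^{2}=\det A$. Summing it over the three eigenvalues gives $\tr A^{3}=\sigma^{3}+3\det A$. Evaluating it at the largest one, which lies in $[0,\sigma]$, gives $-\det A\leq\max_{[0,\sigma]}\lambda^{2}(\sigma-\lambda)=\frac{4}{27}\sigma^{3}$.
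\end{proof}

\begin{cor}\label{c-div}
The function $\sigma$ satisfies $\ \dive(T\nabla\sigma)\geq\frac29\sigma^{3}$.
\end{cor}

\begin{proof}
Differentiating $\sigma^{2}=|A|^{2}$ shows that $|\nabla\sigma|\leq|\nabla A|$ where $\sigma>0$. The same holds at the zeros of $\sigma$, since they are minima. Taking the Laplacian of $\sigma^{2}=|A|^{2}$, we then get
$$
\sigma\Delta\sigma \,=\, \langle A,\Delta A\rangle+|\nabla A|^{2}-|\nabla\sigma|^{2} \,\geq\, \langle A,\Delta A\rangle\,.
$$
Hence, by $\dive T=0$, equation~\eqref{eq-el} and Lemma~\ref{l-alg},
\[
\dive(T\nabla\sigma) \,=\, \sigma\Delta\sigma-\langle A,\nabla^{2}\sigma\rangle \,\geq\, \langle A,\Delta A-\nabla^{2}\sigma\rangle \,=\, 4\tr A^{3}-2\sigma^{3} \,\geq\, \frac29\sigma^{3}\,. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $r$ be the distance from a fixed point and let $B_{s}=\{r<s\}$, for $s>0$. The function $\eta=\max\{2s-r,0\}$ is Lipschitz, with $|\nabla\eta|\leq1$ almost everywhere, and it has compact support because $g$ is complete. We multiply the inequality of Corollary~\ref{c-div} by $\sigma\eta^{8}$, integrate by parts and complete the square. With $Y=\eta\nabla\sigma+4\sigma\nabla\eta$, this gives
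\begin{align*}
\frac29\int\sigma^{4}\eta^{8}\,dV \,&\leq\, -\int T\big(\nabla\sigma,\ \eta^{8}\nabla\sigma+8\sigma\eta^{7}\nabla\eta\big)\,dV\\
&=\, \int\eta^{6}\Big(16\sigma^{2}\,T(\nabla\eta,\nabla\eta)-T(Y,Y)\Big)\,dV \,\leq\, 32\int\sigma^{3}\eta^{6}\,dV\,,
\end{align*}
where the last step uses $0\leq T\leq2\sigma g$. In other words, $u=\sigma\eta^{2}$ satisfies $\int u^{4}\,dV\leq144\int u^{3}\,dV$, and H\"older's inequality yields $\int u^{4}\,dV\leq144^{4}\Vol(B_{2s})$. Since $\eta\geq s$ on $B_{s}$,
\begin{equation}\label{eq-est}
\int_{B_{s}}\sigma^{4}\,dV \,\leq\, 144^{4}\,\frac{\Vol(B_{2s})}{s^{8}}\,.
\end{equation}
By Bishop's inequality (see~\cite[Chapter 7]{petersen}), a ball of radius $t$ in a complete three-manifold with $Ric\geq0$ has volume at most $\frac43\pi t^{3}$. So the right-hand side of~\eqref{eq-est} tends to zero as $s\to+\infty$. Therefore $|A|=\sigma\equiv0$, and $g$ is flat by~\eqref{eq-rm}.
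\end{proof}

\begin{rem}
The argument also gives information when $R$ has no sign. The pointwise inequalities above still hold on the open set $\{\sigma>0\}$. Testing with $\sigma_{+}\eta^{8}$, where $\sigma_{+}=\max\{\sigma,0\}$, we obtain~\eqref{eq-est} with $\sigma_{+}$ in place of $\sigma$. Thus every complete critical metric for $\F$ with $\liminf_{s\to+\infty}s^{-8}\Vol(B_{s})=0$ has $R\leq0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{anderson}
M.~T. Anderson, \emph{Extrema of curvature functionals on the space of metrics on 3-manifolds, II}, Calc. Var. Partial Differential Equations \textbf{12} (2001), 1--58.

\bibitem{berger}
M.~Berger, \emph{Quelques formules de variation pour une structure riemannienne}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 285--294.

\bibitem{besse}
A.~L. Besse, \emph{Einstein manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem{catino}
G.~Catino, \emph{Critical metrics of the $L^{2}$-norm of the scalar curvature}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3981--3986.

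\bibitem{cmm1}
G.~Catino, P.~Mastrolia and D.~D. Monticelli, \emph{A variational characterization of flat spaces in dimension three}, Pacific J. Math. \textbf{282} (2016), 285--292.

\bibitem{cmm2}
G.~Catino, P.~Mastrolia and D.~D. Monticelli, \emph{Rigidity of critical metrics for quadratic curvature functionals}, J. Math. Pures Appl. \textbf{171} (2023), 102--121.

\bibitem{cmm3}
G.~Catino, P.~Mastrolia and D.~D. Monticelli, \emph{Complete critical metrics for the quadratic scalar curvature functional: examples and rigidity}, arXiv:2611.16712 (2026).

\bibitem{cy}
S.-Y. Cheng and S.-T. Yau, \emph{Hypersurfaces with constant scalar curvature}, Math. Ann. \textbf{225} (1977), 195--204.

\bibitem{gv}
M.~J. Gursky and J.~A. Viaclovsky, \emph{A new variational characterization of three-dimensional space forms}, Invent. Math. \textbf{145} (2001), 251--278.

\bibitem{mp}
E.~Mitidieri and S.~I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. \textbf{234} (2001), 1--362.

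\bibitem{petersen}
P.~Petersen, \emph{Riemannian geometry}, third ed., Graduate Texts in Mathematics, vol.~171, Springer, Cham, 2016.

\end{thebibliography}

\end{document}
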